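\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2(\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Embeddedness of constant mean curvature spheres]{Killing fields and the embeddedness of constant mean curvature spheres in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meeks, Mira, P\'erez and Ros conjectured that constant mean curvature spheres are embedded in every homogeneous manifold diffeomorphic to $\R^3$. We prove this for all left invariant metrics on all completely solvable groups, and for an explicit open set of left invariant metrics on $\SL$. In each remaining space we prove it outside an explicit bounded interval of mean curvatures. We also show that the completely solvable groups are exactly those in which every Alexandrov embedded sphere whose Gauss map is a diffeomorphism is embedded.
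\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X$ be a homogeneous Riemannian manifold diffeomorphic to $\R^3$, and let $f:S\to X$ be an immersed sphere of constant mean curvature $H$, or {\it $H$-sphere}. The manifold $X$ is isometric to a {\it metric Lie group}, that is, to a simply connected Lie group with a left invariant metric. Its Lie algebra $\g$ is of one of two types, see \cite{MP,Mi}.

In the {\it solvable} case $\g$ has a two-dimensional abelian ideal $\bb$. If $m$ is a unit normal to $\bb$, then
\begin{equation}\label{solv}
X=\R^2\rtimes_A\R\,,\qquad A=\ad_m|_{\bb}.
\end{equation}
The group is {\it completely solvable} when the eigenvalues of $A$ are real. In the other case $X=\SL$, and $\g$ has an orthonormal basis such that
\begin{equation}\label{sl}
[x_2,x_3]=\lambda_1x_1\,,\quad [x_3,x_1]=\lambda_2x_2\,,\quad [x_1,x_2]=-\lambda_3x_3\,,
\end{equation}
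with $\lambda_1\geq\lambda_2>0$ and $\lambda_3>0$.

We study the conjecture of Meeks, Mira, P\'erez and Ros that {\it every $H$-sphere in $X$ is embedded}, see \cite{MP,MMP,MMPR}.

\subsection{Discussion}
Existence and uniqueness of $H$-spheres were settled in \cite{MMPR}. Such a sphere exists if and only if $2|H|$ exceeds the Cheeger constant $\Ch(X)$, and it is then unique up to isometries. These spheres are the natural candidates to bound isoperimetric regions, which they can do only if they have no self-intersections.

\subsubsection{Spaces with rotations or reflections}
In $\R^3$ and $\mathbb H^3$ the $H$-spheres are round. If the isometry group has dimension four they are rotational, by the work of Abresch and Rosenberg \cite{AR1,AR2}, and embeddedness is read from the profile curve. Much more is known in this setting, see for instance the recent solution of the isoperimetric problem in $\mathrm{Nil}_3$ by Espinar and Mira \cite{EM}. The topology of $X$ matters: Torralbo \cite{To} found non-embedded $H$-spheres in some Berger spheres. For the standard metric of $\mathrm{Sol}_3$, which has two families of reflections, embeddedness is due to Daniel and Mira \cite{DM} and Meeks \cite{Me}.

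\subsubsection{General metrics}
A generic left invariant metric has neither reflections nor a circle of rotations, and its $H$-spheres are not explicit. The closest result to ours is that of Meeks, Mira and P\'erez \cite{MMP}. They use the left invariant Gauss map, and sections by cosets of subgroups, to prove the conjecture when $X$ has an {\it algebraic open book decomposition}. This asks for a whole pencil of two-dimensional subgroups, and forces $A$ to be singular or a multiple of the identity. We are not aware of an earlier proof of the conjecture for any open set of metric Lie groups.

\subsubsection{Critical points of semi-stable solutions}
Our approach has an analogue in a different question. Building on \cite{CC}, Gladiali, Grossi and Provenzano \cite{GGP} prove that semi-stable solutions of $-\Delta u=f(u)$ on suitable domains of $\mathbb S^2$ and $\mathbb H^2$ have only one critical point. They take the derivatives $u_1,u_2$ of $u$ along two Killing fields and consider, up to a rotation, the field
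\begin{equation}\label{V}
V=u_1\nabla u_2-u_2\nabla u_1.
\end{equation}
Along the boundary, one component of $V$ is a curvature corrected by a lower order term. They assume that this corrected curvature is positive. Each combination of the two Killing fields is then tangent to the boundary exactly twice, so the corresponding derivative of $u$ has no singular zero, and the Poincar\'e--Hopf Theorem counts the critical points.

We borrow the field \eqref{V}, and our argument resembles this chain of implications read backwards. On an $H$-sphere the absence of singular zeros is already known. We deduce from it that a corrected curvature is positive along {\it every} level curve of a height function, and this keeps the level curves simple.

\subsection{Statement of the results}
Let $N$ be a unit normal along an immersed sphere $f:S\to X$. The (left invariant) {\it Gauss map} $G:S\to\mathbb S^2\subset\g$ is obtained by left translating $N$ to the identity.

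\begin{defn}
The sphere $f$ is {\it Alexandrov embedded} if it extends to an immersion $\bar f:\Omega\to X$ of a compact connected three-manifold with $\partial\Omega=S$. It is {\it admissible} if, in addition, $G$ is a diffeomorphism.
\end{defn}

All $H$-spheres are admissible, see Theorem \ref{known}. Our first result settles the conjecture for {\it completely solvable groups}.

\begin{theorem}\label{main}
Let $X$ be as in \eqref{solv}, and assume that $A$ has real eigenvalues. Then every admissible sphere in $X$ is embedded. In particular, every constant mean curvature sphere in $X$ is embedded.

The assumption is sharp for the first assertion: every other metric Lie group diffeomorphic to $\R^3$ contains an admissible sphere which is not embedded.
\end{theorem}

In the {\it remaining groups} admissibility is therefore not enough, and the value of the mean curvature enters the proof.

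\begin{theorem}\label{main2}
\begin{enumerate}
\item[a)] Let $X$ be as in \eqref{solv}, and let $A$ have eigenvalues $\alpha\pm i\beta$, $\beta>0$. Then an $H$-sphere is embedded provided that
\begin{equation}\label{cond1}
|H|\geq\alpha\coth\Big(\frac{\pi\alpha}{\beta}\Big),
\end{equation}
where the right-hand side means $\beta/\pi$ if $\alpha=0$.
\item[b)] Let $X=\SL$ be as in \eqref{sl}. Then an $H$-sphere is embedded provided that
\begin{equation}\label{cond2}
2|H|\geq5\lambda_1.
\end{equation}
If $\lambda_2\lambda_3\geq25\lambda_1^2$, every constant mean curvature sphere in $X$ is embedded.
\end{enumerate}
\end{theorem}

In case a) spheres exist only for $|H|>|\alpha|$. For fixed $\alpha\neq0$, the interval left out by \eqref{cond1} is thus exponentially short as $\beta\to0$.

We do not prove the whole conjecture. For the values of $H$ excluded by \eqref{cond1} and \eqref{cond2} we obtain nothing new. The examples in Theorem \ref{main} are not claimed to have constant mean curvature.

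\subsection{Strategy of the proof}
We cut $S$ by the left cosets of a two-dimensional subgroup. These are the level sets of a function $z$, and each of them can be viewed as a plane or a half-plane. The steps are the following.
\begin{itemize}
\item[$i)$] The values of the fields \eqref{V} are encoded by the differential $M$ of the Gauss map, and $\det M>0$. As in \cite{MP,MMP}, $z$ has two critical points on $S$ and the other sections are immersed circles.
\item[$ii)$] Along a section, $\det M>0$ yields the positivity of a corrected curvature, see \eqref{key}.
\item[$iii)$] If $A$ has a real eigenvector, the correction vanishes where the section is tangent to the corresponding Killing field, and there are exactly two such points. Otherwise we integrate \eqref{key}, using the equation for the mean curvature. In both cases the tangent to a section never turns backwards by $\pi$.
\item[$iv)$] A closed plane curve with this property, which turns once and bounds an immersed surface, is simple.
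\end{itemize}

Section \ref{pre} contains the preliminaries. We prove the first part of Theorem \ref{main} in Section \ref{proof}, and Theorem \ref{main2} in Section \ref{proof2}. The non-embedded admissible spheres are built in Section \ref{opt}. Section \ref{examples} spells out the results for the usual families of groups.

\section{Preliminaries and notation}\label{pre}

\subsection{Killing fields and the Gauss map}
For $v\in\g$ we denote by $E_v$ and $K_v$ the left and the right invariant fields with value $v$ at the identity. The fields $K_v$ are Killing. Given an immersed sphere $f$, we set
$$
u_v=\langle K_v,N\rangle\,,\qquad 2H=\dv_SN.
$$
The $\g$-valued form $\omega=f^{-1}df$ maps $T_pS$ isometrically onto $G(p)^\perp$, and we identify these two planes. Then $dG_p$ becomes an endomorphism $M$ of $G(p)^\perp$.

\begin{lemma}\label{identities}
For $x,w\in G(p)^\perp$ we have
\begin{equation}\label{skew}
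\langle Mx,w\rangle-\langle Mw,x\rangle=\langle G,[x,w]\rangle\,,
\end{equation}
\begin{equation}\label{trace}
\tr M=2H+\tr\ad_G.
\end{equation}
Moreover, if $K_v$ is tangent to $S$ at $p$, with value $w$, then $\nabla u_v(p)=Mw$.
\end{lemma}
\begin{proof}
Take the exterior derivative of $\langle G,\omega\rangle=0$. The Maurer--Cartan equation $d\omega(x,w)=-[x,w]$ gives \eqref{skew}.

Let $E=E_{G(p)}$. Expanding $N$ in a left invariant frame we find $\dv_SN=\tr M+\dv_SE$ at $p$. Since $|E|=1$ and $E=N$ at $p$, we have there $\dv_SE=\dv_XE=-\tr\ad_{G(p)}$. This is \eqref{trace}.

Finally $u_v=\langle G,\Ad_{f^{-1}}v\rangle$ and $d(\Ad_{f^{-1}}v)=-[\omega,\Ad_{f^{-1}}v]$. Hence $du_v(x)=\langle Mx,w\rangle-\langle G,[x,w]\rangle=\langle Mw,x\rangle$ by \eqref{skew}.
\end{proof}

A {\it singular zero} of a function is a zero at which its gradient vanishes too. A local diffeomorphism between two-spheres is a diffeomorphism, so Lemma \ref{identities} gives the following known criterion (compare \cite{DM,MP}):
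\begin{equation}\label{criterion}
G\text{ is a diffeomorphism}\iff\text{no $u_v$ with $v\neq0$ has a singular zero.}
\end{equation}
A change of left invariant metric multiplies all the $u_v$ by the same positive function. Hence admissibility depends only on the group.

\subsection{Constant mean curvature spheres}
Recall that $\Ch(X)$ is the infimum of $\mathrm{Area}(\partial U)/\mathrm{Vol}(U)$ over smooth bounded domains $U$. We use the following result, for which we refer to \cite{MMPR} and to the survey \cite{MP}.

\begin{theorem}[Meeks--Mira--P\'erez--Ros]\label{known}
Let $f$ be an $H$-sphere in a metric Lie group $X$ diffeomorphic to $\R^3$. Then $2|H|>\Ch(X)$, the sphere is Alexandrov embedded, its Jacobi operator has index one, and its Gauss map is a diffeomorphism.
\end{theorem}

The last property comes from a nodal argument. Each $u_v$, $v\ne0$, is a second eigenfunction of the Jacobi operator, and on a sphere such a function has no singular zero \cite{Ch}.

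\subsection{Cosets of a two-dimensional subgroup}\label{cosets}
We fix a two-dimensional subalgebra $\bb$, with orthonormal basis $e_1,e_2$ and unit normal $m$. In the solvable case $\bb$ is the ideal in \eqref{solv}. For $\SL$ it will be chosen in Subsection \ref{slalg}. The corresponding subgroup $B$ is closed and simply connected, and $X/B$ is diffeomorphic to $\R$; for $\SL$ this is the Iwasawa decomposition. So the left cosets of $B$ are the level sets of a submersion $z:X\to\R$, and we may assume that
$$
\nabla z=\varrho E_m\,,\qquad\varrho>0.
$$

There is a diffeomorphism $y$ of $B$ onto an open subset of $\bb$ such that {\it $dy$ is a positive multiple of the Maurer--Cartan form of $B$}. This is clear if $B$ is abelian. Otherwise $B$ is the group of maps $\tau\mapsto y_2\tau+y_1$, $y_2>0$. Its Maurer--Cartan form is $(\xi_1dy_1+\xi_2dy_2)/y_2$ for a basis $\xi_1,\xi_2$ of $\bb$, and we take $y=y_1\xi_1+y_2\xi_2$. Composing with a left translation, we get such a chart on each left coset.

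\subsection{Immersed plane domains}
The next lemma is a smooth version of Kaplan's univalence criterion for close-to-convex functions \cite{Ka}. We prove it by the classical device of attaching disjoint rays to the boundary.

\begin{lemma}\label{kaplan}
Let $D$ be a compact connected surface with boundary $\R/L\mathbb Z$, and let $\Phi:D\to\R^2$ be an immersion. Let $(\cos\vartheta(\sigma),\sin\vartheta(\sigma))$ be the outer normal along $\gamma=\Phi|_{\partial D}$, and let $\gamma'=|\gamma'|(-\sin\vartheta,\cos\vartheta)$. Assume that $\vartheta(\sigma+L)=\vartheta(\sigma)+2\pi$ and that
\begin{equation}\label{turn}
\vartheta(\sigma_2)-\vartheta(\sigma_1)>-\pi\qquad\text{whenever }\sigma_1<\sigma_2.
\end{equation}
Then $\Phi$ is injective.
\end{lemma}
\begin{proof}
The function $\varphi_0(\sigma)=\min_{\sigma'\geq\sigma}\vartheta(\sigma')$ is continuous and non-decreasing, and $\vartheta-\varphi_0$ is periodic. By \eqref{turn}, $0\leq\vartheta-\varphi_0\leq\pi-2\delta$ for some $\delta>0$. Mollifying $\varphi_0+\frac\pi2-\delta$ we get a smooth function $\varphi$ with
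$$
\varphi'\geq0\,,\qquad\varphi(\sigma+L)=\varphi(\sigma)+2\pi\,,\qquad|\varphi-\vartheta|<\frac\pi2.
$$
On $\partial D\times[0,\infty)$ let $\Psi(\sigma,\rho)=\gamma(\sigma)+\rho(\cos\varphi(\sigma),\sin\varphi(\sigma))$. Then
$$
\det(\Psi_\rho,\Psi_\sigma)=|\gamma'|\cos(\vartheta-\varphi)+\rho\varphi'>0,
$$
and $\Psi_\rho$ points outwards at $\rho=0$. So $\Phi$ and $\Psi$ together define a local homeomorphism from the connected surface $D\cup(\partial D\times[0,\infty))$ to $\R^2$. It is proper, hence a covering map, hence a homeomorphism.
\end{proof}

\section{Proof of Theorem \ref{main} (embeddedness)}\label{proof}

Let $f$ be an admissible sphere, and let $N$ be the outer normal of $\Omega$. In Subsections \ref{poles}--\ref{curvature} the group $X$ is any metric Lie group diffeomorphic to $\R^3$.

\subsection{The determinant of $M$ is positive, and $z$ has two critical points on $S$}\label{poles}
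The gradient of $z\circ f$ is $\varrho T$, where $T=m-\langle G,m\rangle G$. The zeros of $T$ are the points where $G=\pm m$, and the linearization of $T$ at such a point is $\mp M$.

The function $z\circ\bar f$ has no critical points in $\Omega$. So it attains its maximum at a point $p_+\in S$, and $G(p_+)=m$. The Hessian of $z\circ f$ at $p_+$ is $-\varrho M$, and $M$ is invertible. It follows that
\begin{equation}\label{top}
M\text{ is symmetric and positive definite at }p_+.
\end{equation}
Since $\det M$ never vanishes, $\det M>0$ on $S$. Every zero of $T$ has therefore index $1$, and by the Poincar\'e--Hopf Theorem there are exactly two. They are $p_+$ and a point $p_-$, the only maximum and the only minimum point of $z\circ\bar f$.

\subsection{It is enough to prove \eqref{turn} on each section}\label{sections}
Let $\zeta$ lie strictly between the extreme values of $z\circ f$. By Subsection \ref{poles} the {\it section} $\Gamma_\zeta=\{z\circ f=\zeta\}$ is a single circle. Along it we write
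$$
G=c\,n+s\,m\,,\qquad n=\cos\vartheta\,e_1+\sin\vartheta\,e_2\,,\qquad c=\sqrt{1-s^2}>0.
$$
The vectors
$$
t=-\sin\vartheta\,e_1+\cos\vartheta\,e_2\,,\qquad r=-s\,n+c\,m
$$
form an orthonormal basis of $G^\perp$, and $t$ is tangent to $\Gamma_\zeta$. We parametrize $\Gamma_\zeta$ by arc length $\sigma$ in the direction of $t$. Differentiating $G$ we obtain
\begin{equation}\label{Mt}
Mt=G'=c\,\vartheta'\,t+\frac{s'}{c}\,r.
\end{equation}

The variation of $\vartheta$ along $\Gamma_\zeta$ does not depend on $\zeta$. For sections close to $p_+$ it is $\pm2\pi$, because $G$ is a local diffeomorphism, and $\vartheta'>0$ by \eqref{top} and \eqref{Mt}. Hence it always equals $2\pi$.

The set $D_\zeta=\{z\circ\bar f=\zeta\}$ is a compact surface with boundary $\Gamma_\zeta$. Through the chart of Subsection \ref{cosets}, $\bar f$ immerses it in the plane $\bb$. In particular $D_\zeta$ has no closed component, so it is connected. In this chart the velocity of the boundary is a positive multiple of $t$, and $n$ points outwards because $\langle n,G\rangle>0$.

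Thus Lemma \ref{kaplan} applies as soon as \eqref{turn} holds. {\it If \eqref{turn} holds on every section, then $\bar f$ is injective on every level set of $z\circ\bar f$, and so it is an embedding.}

\subsection{A corrected curvature is positive on each section}\label{curvature}
At a point $p\in\Gamma_\zeta$ take the right invariant fields whose values at $f(p)$ are $N$ and $t$, and form the field \eqref{V} with their normal components $u_1,u_2$. By Lemma \ref{identities}, $V(p)=Mt$. Write $V(p)=V_1t+V_2r$, and set
\begin{equation}\label{F}
F=F(\vartheta,s)=\frac{\langle G,[t,r]\rangle}{c^2}.
\end{equation}
By \eqref{skew}, the matrix of $M$ in the basis $(t,r)$ is
$$
\begin{pmatrix}V_1&V_2-c^2F\\ V_2&\tr M-V_1\end{pmatrix}.
$$
Hence $\det M+|V|^2=(\tr M)V_1+c^2FV_2$, and \eqref{Mt} gives
\begin{equation}\label{key}
(\tr M)\,\vartheta'+F\,s'=\frac{\det M+|V|^2}{c}>0.
\end{equation}
Up to a positive factor, $\vartheta'$ is the curvature of the section in the plane $\bb$.

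\subsection{A Killing field is tangent to each section exactly twice. Conclusion}
Assume now that $A$ has real eigenvalues, and choose for $e_2$ an eigenvector. Then $\R e_2$ is an ideal of $\g$, so $K_{e_2}$ is everywhere parallel to $E_{e_2}$. It is tangent to $S$ along
$$
\mathcal C=\{p\in S:\langle G(p),e_2\rangle=0\}.
$$
This set is the preimage of a great circle under $G$, so it is connected, and it contains $p_+$.

At a point of $\mathcal C$ the plane $G^\perp$ contains the ideal $\R e_2$, hence it is a subalgebra. By \eqref{skew}, $M$ is symmetric there. Since $\det M>0$, the trace of $M$ cannot vanish on $\mathcal C$, and by \eqref{top} it is positive.

A section meets $\mathcal C$ exactly where $\vartheta\in\pi\mathbb Z$. At these points $F=0$, and \eqref{key} shows that
$$
\vartheta'(\sigma)>0\qquad\text{whenever }\vartheta(\sigma)\in\pi\mathbb Z.
$$
So $\vartheta$ crosses each multiple of $\pi$ exactly once, and it does so upwards. Suppose that $\vartheta(\sigma_2)\leq\vartheta(\sigma_1)-\pi$ with $\sigma_1<\sigma_2$. Then $\vartheta(\sigma_2)\leq j\pi\leq\vartheta(\sigma_1)$ for some integer $j$, which is impossible. This proves \eqref{turn}, and $f$ is embedded by Subsection \ref{sections}.\qed

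\section{Proof of Theorem \ref{main2}}\label{proof2}

Let $f$ be an $H$-sphere. It is admissible by Theorem \ref{known}, and we keep the notation of Section \ref{proof}. Since $\dv E_m=-\tr\ad_m$, the divergence theorem gives $\Ch(X)\geq|\tr\ad_m|$, so $2|H|>|\tr\ad_m|$. On the other hand $2H+\tr\ad_m>0$ by \eqref{trace} and \eqref{top}. Hence
\begin{equation}\label{Hpos}
2H>\Ch(X)\geq|\tr\ad_m|.
\end{equation}
By Subsection \ref{sections} we only have to check \eqref{turn}.

\subsection{Condition \eqref{cond1} implies \eqref{turn}}
In case a) we have $[t,r]=-cAt$ and $\tr\ad_G=2\alpha s$. Therefore
$$
F=-\langle At,n\rangle=\det(t,At)\,,\qquad\tr M=2(H+\alpha s)>0,
$$
the inequality being a consequence of \eqref{Hpos}.

Choose a linear map $P$ of $\bb$, with $\det P=1$, such that $PAP^{-1}=\alpha I+\epsilon\beta J$. Here $J$ is the rotation by $\pi/2$ and $\epsilon\in\{1,-1\}$. Then $F=\epsilon\beta|Pt|^2$. Let $\Theta(\vartheta)$ be a continuous argument of the vector $Pt$. It satisfies
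\begin{equation}\label{Theta}
\frac{d\Theta}{d\vartheta}=\frac1{|Pt|^2}>0\,,\qquad\Theta(\vartheta+\pi)=\Theta(\vartheta)+\pi.
\end{equation}
Dividing \eqref{key} by $2(H+\alpha s)|Pt|^2$ we get
$$
\frac{d}{d\sigma}\left(\Theta(\vartheta)+\frac{\epsilon\beta}{2}\int_0^s\frac{d\tau}{H+\alpha\tau}\right)>0.
$$
Since $|s|<1$, for $\sigma_1<\sigma_2$ it follows that
$$
\Theta(\vartheta(\sigma_2))-\Theta(\vartheta(\sigma_1))>-\frac\beta2\int_{-1}^1\frac{d\tau}{H+\alpha\tau}=-\frac\beta\alpha\operatorname{artanh}\frac\alpha H,
$$
where the last expression means $-\beta/H$ if $\alpha=0$. Condition \eqref{cond1} says exactly that this number is at least $-\pi$. By \eqref{Theta} we obtain \eqref{turn}, and a) is proved.

\subsection{The Cheeger constant of $\SL$ is at least $\sqrt{\lambda_2\lambda_3}$}\label{slalg}
Orient $\g$ by the basis in \eqref{sl}. Then $[x,w]=\Lambda(x\times w)$ with $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,-\lambda_3)$. A plane with unit normal $m'$ is a subalgebra if and only if $\langle\Lambda m',m'\rangle=0$. We set
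$$
\mu=\sqrt{\lambda_2\lambda_3}\,,\quad e_1=x_1\,,\quad e_2=\frac{\sqrt{\lambda_2}\,x_2-\sqrt{\lambda_3}\,x_3}{\sqrt{\lambda_2+\lambda_3}}\,,\quad m=\frac{\sqrt{\lambda_3}\,x_2+\sqrt{\lambda_2}\,x_3}{\sqrt{\lambda_2+\lambda_3}}.
$$
Then $e_1\times e_2=m$ and
\begin{equation}\label{Lambda}
\Lambda e_1=\lambda_1e_1\,,\qquad\Lambda e_2=(\lambda_2-\lambda_3)e_2+\mu m\,,\qquad\Lambda m=\mu e_2.
\end{equation}
In particular $\bb=m^\perp$ is a subalgebra.

The {\it right} cosets $Bg$ are the orbits of a free and proper isometric action, with quotient $\R$. So they are the level sets of a function with unit gradient. The coset $Bg$ is isometric to the subgroup $g^{-1}Bg$. If $m'$ is the unit normal to its Lie algebra, this subgroup is a hyperbolic plane of curvature $-|\Lambda m'|^2$. The operator $(\Lambda-\lambda_2)(\Lambda+\lambda_3)$ is non-negative and $\langle\Lambda m',m'\rangle=0$, hence $|\Lambda m'|\geq\mu$. Thus the perimeter of a bounded domain of $Bg$ is at least $\mu$ times its area. The coarea formula gives $\Ch(X)\geq\mu$, and by \eqref{Hpos}
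\begin{equation}\label{Hmu}
2H>\mu.
\end{equation}
In particular, \eqref{cond2} holds automatically if $\lambda_2\lambda_3\geq25\lambda_1^2$.

\subsection{Condition \eqref{cond2} implies \eqref{turn}}
Now $\tr M=2H$ and $t\times r=G$. By \eqref{F} and \eqref{Lambda},
$$
F=F_0(\vartheta)+2\mu\,\frac sc\,\sin\vartheta\,,\qquad F_0(\vartheta)=\lambda_1\cos^2\vartheta+(\lambda_2-\lambda_3)\sin^2\vartheta\leq\lambda_1.
$$
We compare the sections with the solutions of
\begin{equation}\label{ode}
\frac{dY}{ds}=-\frac{F(Y,s)}{2H},
\end{equation}
all of which are defined on $(-1,1)$. We claim that every solution satisfies
\begin{equation}\label{osc}
|Y(s_2)-Y(s_1)|<\pi\qquad\text{for }-1<s_1<s_2<1.
\end{equation}

Where $Y\in\pi\mathbb Z$ we have $dY/ds=-\lambda_1/(2H)<0$. Hence $Y(s_2)-Y(s_1)<\pi$. For the other bound let $\ell(s)=\frac{\mu}{2H}(2\sqrt{1-s^2}-1)$. Then $|\ell|\leq1$ by \eqref{Hmu}, and \eqref{ode} reads
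$$
\frac{dY}{ds}=\frac{d\ell}{ds}\sin Y-\frac{F_0(Y)}{2H}.
$$
Let $\phi_\tau$ be the flow of the vector field $\sin Y\,\partial_Y$ on $\R$. It satisfies $|\phi_\tau(Y)-Y|\leq|\tau|$ and $0<\phi_\tau'(Y)\leq e^{|\tau|}$. For $Z(s)=\phi_{-\ell(s)}(Y(s))$ we get $|Z-Y|\leq1$ and
$$
\frac{dZ}{ds}=-\phi_{-\ell}'(Y)\,\frac{F_0(Y)}{2H}\geq-\frac{e\lambda_1}{2H}\geq-\frac e5.
$$
Therefore $Y(s_2)-Y(s_1)\geq-2-\frac{2e}5>-\pi$, which proves \eqref{osc}.

Let $\mathcal I(\vartheta,s)$ be the value at $0$ of the solution with $Y(s)=\vartheta$. Then $\mathcal I_\vartheta>0$ and $\mathcal I_s=\mathcal I_\vartheta F/(2H)$. By \eqref{key}, $\mathcal I$ is strictly increasing along each section. Given $\sigma_1<\sigma_2$, let $Y$ be the solution with $Y(s(\sigma_1))=\vartheta(\sigma_1)$. The monotonicity of $\mathcal I$ and \eqref{osc} give
$$
\vartheta(\sigma_2)>Y(s(\sigma_2))>\vartheta(\sigma_1)-\pi.
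$$
This is \eqref{turn}, and b) is proved.\qed

\section{Optimality of the assumption in Theorem \ref{main}}\label{opt}

Here we construct non-embedded admissible spheres. We start from a body with convex sections, whose boundary contains a long segment of the $z$-axis. Near this segment, and at a very small scale, we then open the sections like a fan until they overlap.

Admissibility depends only on the group, and we treat the solvable groups first. Up to an isomorphism, $X=\C\rtimes_A\R$, where $A$ is the multiplication by $a+i$ for some $a\geq0$. In the usual coordinates $(x,z)\in\C\times\R$ the right invariant fields are
\begin{equation}\label{fields}
(v+\tau Ax,\tau)\,,\qquad v\in\C,\ \tau\in\R.
\end{equation}
We use the coordinates $(y,z)$ with $y=e^{-zA/2}x$, in which these fields become $(e^{-zA/2}v+\tau Ay/2,\tau)$. For $y_1,y_2\in\C$ we write $y_1\wedge y_2=\mathrm{Im}(\bar y_1y_2)$.

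\begin{lemma}\label{lD}
Consider a surface $(\sigma,z)\mapsto(y(\sigma,z),z)$ with $y_\sigma\neq0$. At a point where
\begin{equation}\label{D}
\mathcal D:=(y_\sigma\wedge y_{\sigma\sigma})\Big(y_\sigma\wedge\big(y_{zz}-\tfrac14A^2y\big)\Big)+\tfrac14|y_\sigma|^4-(y_\sigma\wedge y_{\sigma z})^2\neq0,
\end{equation}
the normal component of a non-trivial right invariant field has no singular zero.
\end{lemma}
\begin{proof}
Up to a non-vanishing factor, the normal component is $u=y_\sigma\wedge W$, where $W=e^{-zA/2}v+\tau(Ay/2-y_z)$. We have
$$
W_\sigma=\tau\big(\tfrac12Ay_\sigma-y_{\sigma z}\big)\,,\qquad W_z=-\tfrac12AW-\tau\big(y_{zz}-\tfrac14A^2y\big).
$$
At a zero of $u$ we have $W=\kappa y_\sigma$ with $\kappa\in\R$, and $(\kappa,\tau)\neq(0,0)$ if the field is not trivial. Since $y_\sigma\wedge Ay_\sigma=|y_\sigma|^2$, at that point
\begin{align*}
u_\sigma&=-\kappa\,y_\sigma\wedge y_{\sigma\sigma}+\tau\big(\tfrac12|y_\sigma|^2-y_\sigma\wedge y_{\sigma z}\big),\\
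u_z&=-\kappa\big(\tfrac12|y_\sigma|^2+y_\sigma\wedge y_{\sigma z}\big)-\tau\,y_\sigma\wedge\big(y_{zz}-\tfrac14A^2y\big).
\end{align*}
The determinant of this linear system in $(\kappa,\tau)$ is $\mathcal D$.
\end{proof}

Suppose that the sections are convex with support function $h(\theta,z)$, that is, $y=(h+ih_\theta)e^{i\theta}$. Then $y_\theta=i(h+h_{\theta\theta})e^{i\theta}$, and substitution in \eqref{D} gives
$$
\mathcal D=(h+h_{\theta\theta})^3\big(\tfrac14\mathcal Ph-h_{zz}\big)\,,\qquad\mathcal P=(\partial_\theta-a)^2.
$$
So we look for functions $h$ with
\begin{equation}\label{hcond}
h+h_{\theta\theta}>0\,,\qquad\tfrac14\mathcal Ph-h_{zz}>0.
\end{equation}

\subsection{A body with convex sections}

\begin{lemma}\label{lh}
There is a smooth $2\pi$-periodic function $h_0$ with $\min h_0=0$, $h_0''+h_0>0$ and $\mathcal Ph_0+h_0>0$.
\end{lemma}
\begin{proof}
Take $k\in(0,1)$ so close to $1$ that $\theta_0=\frac1k\left(\frac\pi2+\arctan\frac a{2k}\right)<\pi$. Note that $k\cot(k\theta_0)=-a/2$. Define a periodic function by
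$$
b(\theta)=\begin{cases}
e^{a\theta}\sin(k\theta)&\text{on }[0,\theta_0],\\
e^{a\theta_0}\sin(k(2\theta_0-\theta))&\text{on }[\theta_0,2\theta_0],\\
0&\text{on }[2\theta_0,2\pi].
\end{cases}
$$
It is continuous, it is $C^1$ at $\theta_0$, and $b'$ jumps upwards at $0$ and $2\theta_0$. On the first interval $\mathcal Pb+k^2b=0$ and $2b'\geq ab$. On the second one $b''+k^2b=0$ and $2b'\leq ab$. Since $\mathcal Pb-b''=a(ab-2b')$, both $b''+k^2b$ and $\mathcal Pb+k^2b$ are non-negative distributions.

A slight mollification $b_*\geq0$ of $b$ satisfies the same two inequalities, and its zero set is a proper closed arc $I$. As $k<1$, the strict inequalities of the statement hold for $b_*$ outside $I$. Fix $\theta_*\in I$ and $R>2a$. Let $g\geq0$ be a smooth periodic function equal to $\cosh(R(\theta-\theta_*))-1$ near $I$. Then $g''+g>0$ and $\mathcal Pg+g>0$ near $I$. The function $h_0=b_*+\delta g$ has the required properties for small $\delta>0$.
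\end{proof}

After a translation in $\theta$ we may assume that $h_0(-\pi/2)=0$. Then $h_0$ is the support function of a smooth convex body $Q$ contained in $\{\mathrm{Im}\,y\geq0\}$, with $0\in\partial Q$. Choose $q\in(0,\frac12)$ with $\mathcal Ph_0+4q^2h_0>0$, and then numbers
$$
\pi<z_0<z_1<\frac{\pi}{2q}.
$$

\begin{lemma}\label{lbody}
There is a smooth compact domain $\Omega\subset X$, bounded by an admissible sphere, whose section at height $z$ is $\cos(qz)\,Q$ for $|z|\leq z_0$.
\end{lemma}
\begin{proof}
The function $\cos(qz)h_0(\theta)$ satisfies \eqref{hcond} for $|z|\leq z_1$. We add to it a smooth function of $z$, small in $C^2$, which vanishes for $|z|\leq z_0$ and is positive elsewhere. The sum $h_1$ still satisfies \eqref{hcond}, and it is bounded below by a positive constant near $|z|=z_1$.

It remains to close the two ends. Let $\varphi$ be smooth on $(0,\infty)$, with $\varphi(\xi)=\sqrt\xi$ near $0$, $\varphi=1$ on $[2,\infty)$, $\varphi''<0$ on $(0,2)$, and $|\varphi''|$ non-increasing near $2$. Then $0\leq\varphi'\leq C|\varphi''|$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\varepsilon>0$ we set $\xi=(z_1-|z|)/\varepsilon$ and
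$$
h=\varphi(\xi)\,h_2\,,\qquad h_2=h_1+\chi(\varepsilon\log\xi)(1-h_1).
$$
Clearly $h+h_{\theta\theta}>0$ for $|z|<z_1$, and $h=h_1$ for $\xi\geq2$. If $e^{-1/\varepsilon}\leq\xi\leq2$, then $h_2=h_1$ and
$$
\tfrac14\mathcal Ph-h_{zz}\geq\varphi\,\big(\tfrac14\mathcal Ph_1-\partial_z^2h_1\big)+\varepsilon^{-2}|\varphi''|\big(h_1-2C\varepsilon|\partial_zh_1|\big)>0.
$$
If $0<\xi\leq e^{-1/\varepsilon}$, then $\varphi=\sqrt\xi$ and $(\xi\partial_\xi)^2h_2=O(\varepsilon)$, while $h_2$ is bounded below by a positive constant. Hence
$$
\tfrac14\mathcal Ph-h_{zz}=O(\sqrt\xi)+\varepsilon^{-2}\xi^{-3/2}\big(\tfrac14h_2-(\xi\partial_\xi)^2h_2\big)>0.
$$

Let $\Omega$ be the body whose sections have support function $h$. Near the two points $(0,\pm z_1)$ its boundary is the paraboloid $|z|=z_1-\varepsilon|y|^2$, so $\partial\Omega$ is a smooth sphere. A right invariant field which is tangent at one of these points has $\tau=0$. Its normal component is then a non-vanishing multiple of $\mathrm{Re}(\bar ye^{-zA/2}v)$, whose gradient is not zero if $v\neq0$. At all other points Lemma \ref{lD} applies. By \eqref{criterion}, $\partial\Omega$ is admissible.
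\end{proof}

\subsection{Creating a self-intersection}
Since $z_0>\pi$, there is a smooth function $\nu\geq0$, supported in $(-z_0,z_0)$, with
$$
\max|\nu'|<\frac12\,,\qquad\nu(0)>\frac\pi2.
$$
Let $\psi:\R\to[0,1]$ be smooth and supported in $(-3,-1)$, with $\psi(-2)=1$. For $(y,z)\in\Omega$ with $|z|\leq z_0$ we write $y=\rho e^{i\phi}$, $\phi\in[0,\pi]$. For small $\eta>0$ we define
$$
\bar f(y,z)=\big(\rho e^{i\Xi},z\big)\,,\qquad\Xi=\phi+\Big(\frac{2\phi}\pi-1\Big)\nu(z)\,\psi(\eta\log\rho),
$$
and we let $\bar f$ be the identity on the rest of $\Omega$. This map differs from the identity only where $e^{-3/\eta}\leq\rho\leq e^{-1/\eta}$. It is smooth, it preserves $\rho$ and $z$, and $\partial_\phi\Xi\geq1$. So it is an immersion, and $f=\bar f|_{\partial\Omega}$ is Alexandrov embedded.

{\it The sphere $f$ is admissible.} For small $\rho$ and $|z|\leq z_0$, the boundary of $\Omega$ consists of two branches $\phi=\phi_0(\rho,z)$ and $\phi=\pi-\phi_1(\rho,z)$. The functions $\phi_j$ are smooth up to $\rho=0$, where they vanish. We parametrize the image of each branch by $\sigma=\log\rho$ and $z$, so that $y=e^{\sigma+i\Xi(\sigma,z)}$. Where $\rho\leq e^{-1/\eta}$ we have $\rho\leq\eta$, and therefore
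$$
\Xi_\sigma,\ \Xi_{\sigma\sigma},\ \Xi_{\sigma z}=O(\eta)\,,\qquad\Xi_z=\mp\nu'\psi+O(\eta)\,,\qquad\Xi_{zz}=O(1).
$$
Thus $y_\sigma$ and $y_{\sigma\sigma}$ are both of the form $y(1+O(\eta))$, while $y_{\sigma z}=y(i\Xi_z+O(\eta))$ and $y_{zz}=O(\rho)$. By \eqref{D},
$$
\mathcal D=\rho^4\Big(\frac14-(\nu'\psi)^2+O(\eta)\Big)>0
$$
for small $\eta$. The rest of the surface has not changed, so \eqref{criterion} applies.

{\it The sphere $f$ is not embedded.} At height $z=0$, consider the difference between the values of $\Xi$ on the two branches at the same $\rho$. It is $\pi+O(\eta)$ at $\rho=e^{-1/\eta}$, and it is $\pi+2\nu(0)+O(\eta)>2\pi$ at $\rho=e^{-2/\eta}$. At some intermediate radius it equals $2\pi$, and there the two branches meet.

\subsection{The group $\SL$}
Let $\varepsilon>0$. The group $\SL$ acts simply transitively on the universal cover of the unit tangent bundle of the hyperbolic disk $\{|x|<1/\varepsilon\}\subset\C$. We identify it in this way with $\{|x|<1/\varepsilon\}\times\R$, the second coordinate $z$ being the argument of the tangent vector. The right invariant fields are the generators of the action. They are the lifts $(w,\mathrm{Im}\,w')$ of the holomorphic fields $w=v+i\tau x-\varepsilon^2\bar vx^2$, namely
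$$
\big(v+i\tau x-\varepsilon^2\bar vx^2,\ \tau-2\varepsilon^2\,\mathrm{Im}(\bar vx)\big)\,,\qquad v\in\C,\ \tau\in\R.
$$
As $\varepsilon\to0$ they converge in $C^1$, on compact sets, to the fields \eqref{fields} with $A=i$.

Take the immersion $\bar f$ built above for $a=0$, written in the coordinates $(x,z)$. For small $\varepsilon$ it is also an immersion into $\SL$. By compactness of $S$ and of $\{|v|^2+\tau^2=1\}$, the absence of singular zeros persists for small $\varepsilon$. By \eqref{criterion} we obtain a non-embedded admissible sphere in $\SL$. This completes the proof of Theorem \ref{main}.\qed

\section{Some examples}\label{examples}

\subsection{The group $\mathrm{Sol}_3$}
Up to scaling, its left invariant metrics correspond to $A=\left(\begin{smallmatrix}0&d\\1/d&0\end{smallmatrix}\right)$ with $d\geq1$, see \cite{MP}. The metric studied in \cite{DM,Me} is the one with $d=1$. The eigenvalues are $\pm1$ for every $d$, so Theorem \ref{main} gives embeddedness for all these metrics.

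\subsection{Non-unimodular groups}
We normalize $\tr A=2$, so that $H$-spheres exist exactly for $|H|>1$. The eigenvalues of $A$ are $1\pm\sqrt{1-D}$, where $D=\det A$ is Milnor's invariant. The result of \cite{MMP} covers $D=0$ and $A=I$. Theorem \ref{main} proves the conjecture for all $D\leq1$. For $D>1$, Theorem \ref{main2} gives embeddedness when
$$
|H|\geq\coth\frac{\pi}{\sqrt{D-1}}.
$$
For instance, if $1<D\leq2$, a counterexample to the conjecture would need $1<|H|<1.004$.

\subsection{The universal cover of the group of motions of the plane}
Up to scaling, $A=\left(\begin{smallmatrix}0&-d\\1/d&0\end{smallmatrix}\right)$ with $d\geq1$. By Theorem \ref{main2}, $H$-spheres are embedded for $|H|\geq1/\pi$. This bound does not depend on $d$, although the curvature of $X$ is unbounded as $d\to\infty$.

\end{document}
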